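\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\s}{\mathfrak s}
\newcommand{\rS}{r_\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\reg}{\mathrm{reg}}

\title{The Seiberg-Witten Equations on Manifolds with Boundary:\\
The Space of Monopoles at Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

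\begin{document}
\maketitle

\begin{abstract}
Nguyen proved that the monopoles on a compact $3$-manifold with boundary form a
Banach manifold whose boundary values form a Lagrangian submanifold. His theorem
requires a topological hypothesis and a Besov space of continuous configurations.
We prove it for every Besov space contained in $L^3$, including the scale
invariant ones. In particular, the boundary values form a closed Lagrangian
submanifold of the space of $L^2$ configurations on the boundary. We show that the
condition of containment in $L^3$ is sharp. We also treat the case in which the
topological hypothesis fails, where the singular points turn out to be exactly
the reducible monopoles.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a compact connected oriented Riemannian $3$-manifold with nonempty
boundary $\Sigma$, and let $\s$ be a spin$^c$ structure on $Y$. The solutions of
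the Seiberg-Witten equations on $Y$ are called \emph{monopoles}. If no boundary
condition is imposed, they form an infinite dimensional space. Nguyen \cite{N1}
showed that, under suitable hypotheses, this space is a manifold and restricts to
a Lagrangian submanifold of the configuration space of $\Sigma$. In \cite{N2} he
used that Lagrangian as a boundary condition for the four-dimensional equations.
The aim of this paper is to find the exact hypotheses.

We keep the notation of \cite{N1}. For $1<p<\infty$, let $\fC^{s,p}(Y)$ be the
space of pairs $(B,\Psi)$ of a spin$^c$ connection and a spinor in the Besov class
$B^{s,p}=B^s_{p,p}$, and define $\fC^{s,p}(\Sigma)$ likewise. We always assume
$B^{s,p}(Y)\subset L^2(Y)$, so that the quadratic terms in the equations are
integrable. Fix a smooth connection $B_\rf$ and put
\begin{align*}
\fM^{s,p}&=\{(B,\Psi)\in\fC^{s,p}(Y):SW_3(B,\Psi)=0\},\\
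\cM^{s,p}&=\{(B,\Psi)\in\fM^{s,p}:d^*(B-B_\rf)=0\},\\
\cL^{s-1/p,p}&=\rS(\fM^{s,p}).
\end{align*}
Here $\rS$ is tangential restriction to $\Sigma$. It is defined on monopoles even
when $s\le 1/p$; see Section 2. The group
$$\Gamma=\{g:Y\to S^1:\ g|_\Sigma=1,\ d^*(g^{-1}dg)=0\}\cong H^1(Y,\Sigma;\mathbb Z)$$
acts on $\cM^{s,p}$ and preserves boundary values.

The boundary configuration space has a symplectic form and a compatible complex
structure,
$$\omega((a,\phi),(b,\psi))=\int_\Sigma a\wedge b+\int_\Sigma\mathrm{Re}(\phi,\rho(\nu)\psi),
\qquad J=(-\check *,-\rho(\nu)),$$
where $\nu$ is the outward normal and $\check*$ is the Hodge star of $\Sigma$. We
call a closed subspace $\Lambda$ of a Besov space on $\Sigma$ \emph{Lagrangian} if
$J\Lambda$ is a complement of $\Lambda$ and $\omega$ vanishes on $\Lambda\cap L^2$.
If the Besov space lies in $L^2$, so that $\omega$ is defined everywhere, then
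$\Lambda$ is isotropic with an isotropic complement, as in \cite{N1}.

The main theorem of \cite{N1} assumes that
\begin{equation}\label{top}
c_1(\s)\text{ is non-torsion, or }H^1(Y,\Sigma)=0.
\end{equation}
It shows that $\fM^{s,p}$ and $\cM^{s,p}$ are manifolds for $p\ge2$ and
$s>\max(3/p,1/2)$, and that $\cL^{s-1/p,p}$ is a Lagrangian submanifold if also
$s>1/2+1/p$.

We say that $(s,p)$ is \emph{admissible} if $B^{s,p}(Y)\subset L^3(Y)$, that is, if
\begin{equation}\label{adm}
s>0\quad\text{and}\quad s\ge 3/p-1.
\end{equation}
A monopole is \emph{exceptional} if $\Psi\equiv0$ and $H^1(Y,\Sigma)\ne0$, and is
\emph{regular} otherwise. Exceptional monopoles exist precisely when \eqref{top}
fails. The subscript ``reg'' indicates the regular monopoles or their boundary
values.

\medskip
\noindent\textbf{Main Theorem.} \emph{Let $Y$ and $\s$ be arbitrary, and let
$1<p<\infty$. If $(s,p)$ is admissible, then the following hold.
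\begin{enumerate}
\item $\fM^{s,p}$ and $\cM^{s,p}$ are closed, and their regular parts are real
analytic Banach submanifolds of $\fC^{s,p}(Y)$.
\item Restriction induces a proper map $\cM^{s,p}/\Gamma\to\fC^{s-1/p,p}(\Sigma)$
with image $\cL^{s-1/p,p}$, which is therefore closed. The set
$\cL^{s-1/p,p}_\reg$ is open in $\cL^{s-1/p,p}$ and is an embedded Lagrangian
submanifold. The map $\rS:\fM^{s,p}_\reg\to\cL^{s-1/p,p}_\reg$ is a submersion,
and $\rS:\cM^{s,p}_\reg\to\cL^{s-1/p,p}_\reg$ is a covering with fiber $\Gamma$.
\item Smooth configurations are dense in all three spaces.
\item None of the three spaces is a $C^1$ submanifold at an exceptional monopole
(respectively, at its boundary value).
\end{enumerate}
If $(s,p)$ is not admissible, then we have instead:
\begin{enumerate}\setcounter{enumi}{4}
\item Neither $\fM^{s,p}$ nor $\cM^{s,p}$ is a $C^1$ submanifold of $\fC^{s,p}(Y)$
at any smooth monopole that it contains.
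\end{enumerate}}

Thus, as soon as there is one smooth monopole, the conclusions of Nguyen's theorem
hold if and only if \eqref{top} and \eqref{adm} hold. For $p=2$, the condition
$s>3/2$ becomes $s\ge1/2$. At the endpoint the boundary space is $L^2(\Sigma)$, on
which $\omega$ is strongly nondegenerate. More generally, (ii) covers every space
$B^{\sigma,p}(\Sigma)$ contained in $L^2(\Sigma)$, as well as some of negative
order. Outside the admissible range $\omega$ is not defined on the whole boundary
space, and there we make no assertion about $\cL$.

The introduction of \cite{N2} notes that its hypothesis $p>4$ cannot be relaxed
without knowing that $\cL^{1-2/p,p}$ is a manifold for smaller $p$. Under
\eqref{top}, we obtain this for all $p\ge2$. We do not revisit the
four-dimensional analysis of that paper.

\medskip
\noindent\textbf{Example.} If $Y$ is a handlebody, then $\cL^{0,2}$ is a nonempty
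closed Lagrangian submanifold of $\fC^{0,2}(\Sigma)$, diffeomorphic to
$\cM^{1/2,2}$. If $Y=[0,1]\times T^2$ and $c_1(\s)=0$, then the singular points of
$\cM^{1/2,2}$ are its flat connections with zero spinor.

\medskip
\noindent\textbf{Corollary.} \emph{For any smooth coclosed
$\eta\in\Omega^1(Y;i\R)$, the main theorem also holds for the equations
$SW_3(B,\Psi)=(\eta,0)$. Exceptional solutions exist precisely when
$c_1(\s)=\frac i\pi[*\eta]$ and $H^1(Y,\Sigma)\neq0$.}
\medskip

The closest earlier work is \cite{N1} itself. We take from it the use of
Calder\'on projections and the deduction of transversality from unique
continuation. The exponent $3$ also occurs there: charts centered at continuous
monopoles are extended to small $L^3$ balls. This produces submanifolds contained
in the $L^p$ closure of the Lagrangian, but does not show that they are open in
it. In four dimensions, Suwara \cite{Su} constructed Seiberg-Witten moduli spaces
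in the critical class $W^{1,2}$ when the boundary has $b_1=0$. Mrowka and Wehrheim
\cite{MW} studied the Lagrangians of instanton theory in the $L^2$ topology.

The main difficulty is properness, since the energy of a rough monopole is
infinite. We subtract a small approximate solution and estimate the energy of the
remainder, a device introduced by C.~P.~Calder\'on \cite{C} for the Navier-Stokes
equations. We choose the splitting so that the rough part of the remainder's
boundary value is annihilated by the Calder\'on projection. The quadratic boundary
term in the energy identity then has a good sign, and it absorbs the cubic one.
Our unique continuation argument combines the temporal gauge of
\cite[Chapter 7]{KM} and the Carleman weight of \cite[Chapter 8]{BW} with Hardy's
inequality. The proof of (iv) uses the duality argument for Runge approximation
\cite{L}. Quadratic singularities at symmetric solutions are familiar from
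\cite{AMM}.

\medskip
\noindent\emph{Outline of Paper:} Section 2 fixes notation. Section 3 contains the
linear theory. In Section 4 we prove (i)--(iii) and then the two sharpness
statements. The appendices contain a multiplication estimate with its
consequences, and unique continuation. They depend only on Sections 2 and 3.1.

\section{The Basic Setup}

Our conventions are those of \cite{KM,N1}. Let $\mathcal S$ be the spinor bundle
and $\cT=\Omega^1(Y;i\R)\oplus\Gamma(\mathcal S)$. We identify $(B_\rf+b,\Psi)$
with $u=(b,\Psi)\in\cT$ and write $d^*u$ for $d^*b$. The real $L^2$ pairing is
$(\cdot,\cdot)$, the $L^\ell(Y)$ norm is $\|\cdot\|_\ell$, and $t$ is the distance
to $\Sigma$. Put $D=D_{B_\rf}$ and $\tau(\Psi)=\rho^{-1}(\Psi\Psi^*)_0$. Then
\begin{equation}\label{SW}
SW_3(u)=f_0+\cH u+q(u,u),\qquad \cH=*d\oplus D,\qquad q(u,u)=(\tau(\Psi),\rho(b)\Psi),
\end{equation}
where $q$ is symmetric bilinear and $f_0=(\frac12*F_{B_\rf^t},0)$ is smooth and
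coclosed. The linearization at $u$ is $\cH_u=\cH+2q(u,\cdot)$.

We have $|\tau(\Psi)|=\frac12|\Psi|^2$ and
$(\tau(\Psi),b)=\frac12(\rho(b)\Psi,\Psi)$. The second identity shows that
$(q(u,v),w)$ is symmetric in all three arguments. It also gives, for $u\in L^3$,
\begin{equation}\label{div}
D_B\Psi=0\ \Longrightarrow\ d^*\tau(\Psi)=0.
\end{equation}
Indeed, $\Psi\in W^{1,3/2}_{\rm loc}$, and
$2(\tau(\Psi),d\xi)=(D_B(\xi\Psi),\Psi)=0$ for imaginary $\xi\in C_c^\infty$.

Green's formula for $\cH$ is
\begin{equation}\label{green}
(u,\cH v)-(\cH u,v)=\omega(\rS u,\rS v).
\end{equation}
Suppose only that $u,\cH u\in L^1$. If $v$ is smooth and $\rS v=0$, the left side
vanishes, because cutting $v$ off at distance $\delta$ from $\Sigma$ changes
$\cH v$ by a bounded section supported in $\{t\le\delta\}$. Hence \eqref{green}
defines $\rS u$ as a distribution. It is continuous in the graph norm of $\cH$,
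and it agrees with the usual trace when the latter exists.

\medskip
\noindent\textbf{Notation.} The letter $X$ denotes the completion of $\cT$ in an
admissible $B^{s,p}$ or in $L^3$. Correspondingly, $X_\Sigma$ is
$B^{s-1/p,p}(\Sigma)$ or $B^{-1/3,3}(\Sigma)$. These spaces are reflexive, and
$X\subset L^3$, $X_\Sigma\subset B^{-1/3,3}$. We write $\fM_X,\cM_X,\cL_X$ for the
monopole spaces. We use the standard embedding, trace and interpolation theorems
\cite{T}, and the unique continuation property of smooth Dirac operators \cite{BW}.
\medskip

Gauge transformations act by $g\cdot(b,\Psi)=(b-g^{-1}dg,g\Psi)$. At critical
regularity this action is not smooth. The next lemma is all that we need of it.

\begin{Lemma}\label{gauge}
Let $u=(b,\Psi)\in\fM_{L^3}$, and let $\xi\in W^{1,3}_0$ solve $\Delta\xi=d^*b$.
Then $u'=e^\xi\cdot u\in\cM_{L^3}$ and $\rS u'=\rS u$. If $v=(a,\psi)\in L^3$ and
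$\cH_uv=(\beta,0)\in L^{3/2}$, then $v'=(a,e^\xi\psi)$ satisfies
$\cH_{u'}v'=(\beta,0)$ and $\rS v'=\rS v$.
\end{Lemma}

\begin{proof}
Approximate $\xi$ in $W^{1,3}$ and almost everywhere by elements of $C_c^\infty$.
If $\psi\in L^3$ and $D\psi\in L^{3/2}$, dominated convergence gives
$D(e^\xi\psi)=e^\xi(D\psi+\rho(d\xi)\psi)$ and $\rS(e^\xi\psi)=\rS\psi$. Likewise
$\rS d\xi=0$. The assertions follow.
\end{proof}

\begin{Lemma}\label{interior}
Every $u\in\cM_{L^3}$ is smooth in the interior, and $t|u|\to0$ uniformly as $t\to0$.
\end{Lemma}

\begin{proof}
The operator $\cH$ augmented by $-d$ and $-d^*$ is a Dirac operator $\tilde\cH$
\cite[\S3.3]{N1}, and $\tilde\cH u+q(u,u)=-f_0$. Rescale a ball $U$ with center
$x$ and small radius $\delta\le t(x)/2$ to unit size, putting
$\tilde u=\delta u(\delta\,\cdot)$. This preserves the $L^3$ norm. Let
$\kappa=\|u\|_{L^3(U)}+\delta^2$, and let $\chi$ be a cutoff. Then
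$(\tilde\cH+q(\tilde u,\cdot))(\chi\tilde u)$ is $O(\kappa)$ in $L^3$.

A parametrix for $\tilde\cH$, composed with $q(\tilde u,\cdot)$, has norm
$O(\kappa)$ on both $L^3$ and $L^6$. For small $\kappa$, a Neumann series gives
$\|\chi\tilde u\|_6=O(\kappa)$. The usual bootstrap through $W^{1,3}$ and
$W^{1,6}$ now yields smoothness and $\delta|u(x)|\le C\kappa$. Finally, for
$\delta=t(x)/2$ we have $\kappa\to0$ uniformly as $t(x)\to0$.
\end{proof}

\section{Linear Theory}

\subsection{Decompositions of the Tangent Space}

We collect the classical facts that we need. Let
$$V=\{h\in\Omega^1(Y;i\R):dh=d^*h=0,\ h|_\Sigma=0\}\cong H^1(Y,\Sigma;i\R),$$
and let $\pi:\cT\to V$ be the orthogonal projection. The map $g\mapsto g^{-1}dg$
identifies $\Gamma$ with a full lattice in $V$. Define subspaces of $\cT$ by
\begin{gather*}
E=\{(d\alpha,0):\alpha|_\Sigma=0\},\qquad Z=\{z:\cH z=0,\ d^*z=0,\ \pi z=0\},\\
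N=\{\cH w+\pi w:\ d^*w=0,\ \rS w=0\}.
\end{gather*}
Note that $V\subset N$. Let $\mathcal G$ be the Green operator of
$\Delta\oplus D^2$ with boundary conditions $\rS w=0$ and $d^*w|_\Sigma=0$. This
problem is elliptic and self-adjoint, and by unique continuation for $D$ its
kernel is $V$. Put $G=\cH\mathcal G+\pi$. Near $\Sigma$ write
$D=\rho(dt)(\partial_t+A_t+C_t)$, with $A_t$ self-adjoint and elliptic on $\Sigma$
and $C_t$ of order zero, and put $A=A_0$.

\begin{Proposition}\label{standard}
Let $1<\ell<\infty$, and let $k\ge0$ be an integer.
\begin{enumerate}
\item There is an orthogonal decomposition $\cT=E\oplus Z\oplus N$ whose
projections are bounded on $W^{k,\ell}$. The closures of the summands are given by
the same formulas, with $z\in W^{k,\ell}$ and $\alpha,w\in W^{k+1,\ell}$. The
Coulomb slice $\ker d^*$ is $Z\oplus N$. The operator
$G:W^{k,\ell}\to W^{k+1,\ell}$ is bounded, takes values in $N$, and satisfies
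\begin{equation}\label{HG}
\cH G=1-\pi-\Pi_E,\qquad \pi G=\pi.
\end{equation}
\item There is an orthogonal pseudodifferential projection $P^+$ of order zero on
$\Sigma$ such that $\rS$ maps the $W^{k,\ell}$ closure of $Z$ isomorphically onto
the range of $P^+$ in $B^{k-1/\ell,\ell}(\Sigma)$. It preserves the splitting into
forms and spinors, and $JP^+J^{-1}=1-P^+$. On spinors, it differs from the
positive spectral projection of $A$ by an operator of order $-1$.
\end{enumerate}
By real interpolation, the same mapping properties hold on $B^\sigma_{\ell,p}(Y)$
for $\sigma>0$.
\end{Proposition}

\begin{proof}
For forms, (i) is the Hodge-Morrey decomposition \cite[Chapter 7]{M}, \cite{Sc},
with $\Pi_E=dd^*\mathcal G$. For spinors, the projection onto $N$ is
$D\mathcal GD$, and $\mathcal G:W^{k-1,\ell}\to W^{k+1,\ell}$ is bounded by the
regularity theory of the Dirichlet problem.

For spinors, (ii) is the theory of the Calder\'on projection \cite{Se,BW,BLZ}, in
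the form summarized in \cite[Appendix D]{N1}. A closed and coclosed $1$-form is
the differential of a harmonic function plus an element of a fixed finite
dimensional space of smooth forms. Solving the scalar Dirichlet problem, we see
that $\rS$ maps such forms, with kernel $V$, onto the closed forms on $\Sigma$
whose class extends over $Y$. The Hodge decomposition on $\Sigma$ then gives
$P^+$. The identity $JP^+J^{-1}=1-P^+$ holds because the image of $H^1(Y;\R)$ in
$H^1(\Sigma;\R)$ is Lagrangian.
\end{proof}

We write $Z_X,N_X,E_X$ for closures in $X$. Let $\Pi=\Pi_E+\Pi_Z+\pi$ be the
projection onto $\ker\cH$. Since $\rS$ vanishes on $E\oplus V$, the map
$\rS\Pi=\rS\Pi_Z:X\to X_\Sigma$ is bounded. Define
$$P=(\rS|_Z)^{-1}P^+,\qquad G'=(1-P\rS)G.$$
Then $G'$ gains one derivative, just as $G$ does, and
\begin{equation}\label{Gprime}
\cH G'=\cH G,\qquad d^*G'=0,\qquad P^+\rS G'=0.
\end{equation}

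Suppose that $v,\cH v\in L^\ell$. Then $\cH v$ is coclosed, and it is orthogonal
to $V$ by \eqref{green}. By \eqref{HG}, $v-G\cH v\in\ker\cH$, while
$\Pi G\cH v=0$. Therefore
\begin{equation}\label{rep1}
v=\Pi v+G\cH v.
\end{equation}
Applying $P\rS$ and eliminating $\Pi_Zv$, we obtain
\begin{equation}\label{rep2}
v=P\rS v+\pi v+G'\cH v\qquad\text{if }d^*v=0.
\end{equation}
We put $Q=Gq$ and $Q'=G'q$. By Lemma \ref{tame}, these are bounded bilinear maps
$X\times X\to X$ that are compact in each variable separately.

\subsection{The Linearized Seiberg-Witten Equations}

Applying $G$ to the equations gives a problem that makes sense on $X$. Define the
polynomial map
$$\Phi:X\to N_X,\qquad \Phi(u)=(1-\Pi)u+Gf_0+Q(u,u).$$

\begin{Lemma}\label{Phi}
We have $\fM_X=\Phi^{-1}(0)$. On this set, $\rS$ agrees with the polynomial map
$X\to X_\Sigma$ given by $u\mapsto\rS\Pi u-\rS Gf_0-\rS Q(u,u)$.
\end{Lemma}

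\begin{proof}
If $u$ is a monopole, then $\cH u\in L^{3/2}$, and \eqref{rep1} gives
$\Phi(u)=G\,SW_3(u)=0$. Conversely, suppose $\Phi(u)=0$ and put $f=f_0+q(u,u)$.
Applying $\pi$ gives $\pi f=0$, and applying $\cH$ then gives $SW_3(u)=\Pi_Ef$.
The spinor component of this equation is $D_B\Psi=0$. So $d^*f=0$ by \eqref{div},
and $\Pi_Ef=0$. The last assertion follows from $\Phi(u)=0$ and Lemma \ref{tame}.
\end{proof}

The derivative of $\Phi$ at $u$ is $L_u=1-\Pi+2Q(u,\cdot)$. Its restriction to
$N_X$ is the identity plus a compact operator.

\begin{Lemma}\label{trans}
If $u\in\fM_X$ is regular, then $L_u:Z_X\oplus N_X\to N_X$ has a bounded right
inverse.
\end{Lemma}

\begin{proof}
Since $L_u|_{N_X}$ is Fredholm, it suffices to show that any functional
annihilating the range is zero.

First let $X=L^3$. Such a functional is the pairing with some $y=\cH w+\pi w$,
where $w\in W^{1,3/2}\subset L^3$, $d^*w=0$ and $\rS w=0$. For $f\in L^{3/2}$,
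equations \eqref{green} and \eqref{HG} give
$$(y,Gf)=(w,f-\pi f-\Pi_Ef)+(\pi w,f)=(w,f).$$
Also $(y,(1-\Pi)v)=(\cH w,v)$. By the symmetry of $q$, we get
$0=(y,L_uv)=(\cH_uw,v)$ for all coclosed $v\in L^3$. Hence $\cH_uw=(d\zeta,0)$
with $\zeta\in W_0^{1,3/2}$.

By Lemmas \ref{gauge} and \ref{interior}, we may assume that $u$ is smooth in the
interior. For $\xi\in C_c^\infty$, the section $(-d\xi,\xi\Psi)$ is then smooth,
compactly supported, and annihilated by $\cH_u$. Pairing with it gives
$\Delta\zeta=0$, so $\zeta=0$. Proposition \ref{ucp}(i) now gives $w=0$.

For general $X$, note that $L_u$ has index zero on both $N_X$ and $N_{L^3}$, and
that the first space is dense in the second. On passing from $N_X$ to $N_{L^3}$,
the kernel can only grow and the annihilator of the range can only shrink. As the
indices agree, neither changes. So a functional on $N_X$ annihilating $L_u(N_X)$
extends to $N_{L^3}$. If it annihilates $L_u(Z_X\oplus N_X)$, it vanishes by
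density and the first case.
\end{proof}

For regular $u\in\fM_X$, put $T_u=\ker L_u\cap(Z_X\oplus N_X)$. By the implicit
function theorem, each $v\in\ker L_u$ is the velocity of a curve of monopoles, so
$\cH_uv=0$. The operator $\Pi_Z+L_u$ on $Z_X\oplus N_X$ and the operator
$\Pi_E+\Pi_Z+L_u$ on $X$ are both compact perturbations of the identity. Since
$L_u$ maps onto $N_X$, it follows that
\begin{equation}\label{index}
\Pi_Z:T_u\to Z_X\quad\text{and}\quad\Pi_E+\Pi_Z:\ker L_u\to E_X\oplus Z_X
\quad\text{are Fredholm of index }0.
\end{equation}

\begin{Theorem}\label{linlag}
If $u\in\fM_X$ is regular, then $\rS$ maps $T_u$ isomorphically onto a Lagrangian
subspace of $X_\Sigma$.
\end{Theorem}

\begin{proof}
For $v\in T_u$ we have $v=\Pi_Zv+\pi v-2Q(u,v)$. The last term lies in
$W^{1,3/2}(Y)$, which maps boundedly to $L^3(Y)$ and, by restriction, to
$L^2(\Sigma)$. Thus $\rS v\in L^2$ if and only if $\rS\Pi_Zv\in L^2$. In that case
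$\Pi_Zv\in H^{1/2}\subset L^3$ by Proposition \ref{standard}(ii). Approximating
the terms separately, we find smooth $v_n$ with $v_n\to v$ in $L^3$,
$\cH v_n\to\cH v$ in $L^{3/2}$, and $\rS v_n\to\rS v$ in $L^2$. So \eqref{green}
holds for two such elements $v,v'$, and
\begin{equation}\label{iso}
\omega(\rS v,\rS v')=-2(v,q(u,v'))+2(q(u,v),v')=0.
\end{equation}

It remains to show that $(v,v')\mapsto\rS v+J\rS v'$ is an isomorphism
$T_u\oplus T_u\to X_\Sigma$. By Lemma \ref{tame}, it is a compact perturbation of
$(v,v')\mapsto\rS\Pi_Zv+J\rS\Pi_Zv'$. That map has index zero, by \eqref{index}
and Proposition \ref{standard}(ii).

Suppose $\rS v+J\rS v'=0$. Then $\rS\Pi_Zv+J\rS\Pi_Zv'\in L^2$. Applying $P^+$
shows that each summand is in $L^2$, so $\rS v,\rS v'\in L^2$. By \eqref{iso},
$$\|\rS v\|_{L^2}^2=\omega(\rS v,J\rS v)=\omega(\rS v,\rS v')=0.$$
Hence $v=v'=0$ by Proposition \ref{ucp}(i).
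\end{proof}

\section{The Space of Monopoles}

\begin{Theorem}\label{man}
The sets $\fM_X$ and $\cM_X$ are closed, and smooth monopoles are dense in both.
Near a regular monopole $u$ they are real analytic submanifolds of $X$, with
tangent spaces $\ker L_u$ and $T_u$ respectively.
\end{Theorem}

\begin{proof}
Everything except density follows from Lemmas \ref{Phi} and \ref{trans} and the
implicit function theorem.

Observe that a monopole $u$ is smooth if $\Pi u$ is smooth. Indeed,
$u+Q(u,u)=\Pi u-Gf_0$, and Lemma \ref{boot}(ii) applies for every $X$.

Let $u\in\cM_X$ be regular. By \eqref{index}, $\Pi_Z(T_u)$ has a finite
dimensional complement $F$ in $Z_X$ consisting of smooth elements. The map
$\cM_X\to Z_X/F$ induced by $\Pi_Z$ is a submersion at $u$. Smooth elements are
dense in $Z_X$, so there are $u_n\to u$ in $\cM_X$ with $\Pi_Zu_n$ smooth. These
$u_n$ are smooth. For $\fM_X$, use $\Pi_E+\Pi_Z$ in the same way.

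Finally, a reducible monopole has the form $\Pi u-Gf_0$. Approximating $\Pi u$ by
smooth closed forms, coclosed if $u\in\cM_X$, approximates it by smooth reducible
monopoles.
\end{proof}

\subsection{Boundary Values of the Space of Monopoles}

We now prove the compactness theorem on which part (ii) rests.

\begin{Theorem}\label{compact}
Let $u_n\in\cM_X$. If $\gamma_n=\rS u_n$ converges in $X_\Sigma$ and $\pi u_n$ is
bounded, then a subsequence of $u_n$ converges in $X$.
\end{Theorem}

\begin{proof}
Pass to a subsequence along which $\pi u_n$ converges. By \eqref{rep2},
\begin{equation}\label{inteq}
u_n+Q'(u_n,u_n)=P\gamma_n+\pi u_n-G'f_0,
\end{equation}
and the right side converges in $X$. By Lemma \ref{boot}(iii), it suffices to find
a subsequence that converges in $L^3$.

\emph{Step 1: splitting.} Let $\eps\in(0,1)$ be small, to be fixed below. Choose a
smooth $\gamma^0$ with $\|\gamma_n-\gamma^0\|_{B^{-1/3,3}}\le\eps$ for all large
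$n$. The constants $c,C>0$ below are independent of $n$, $\eps$ and $\gamma^0$.
The constant $C_*$ is only required to be independent of $n$.

The inverse function theorem on $L^3$ gives solutions of
$$v_n+Q'(v_n,v_n)=P(\gamma_n-\gamma^0),\qquad\|v_n\|_3\le C\eps,$$
which converge in $L^3$. Put $w_n=u_n-v_n$. Subtracting from \eqref{inteq} shows
that $w_n+Q'(u_n+v_n,w_n)$ is smooth. So $w_n\in H^1$ by Lemma \ref{boot}(i). We
claim that $w_n$ is bounded in $H^1$. Since $H^1$ embeds compactly in $L^3$, this
will prove the theorem.

We drop the index $n$, except on $\gamma_n$. By \eqref{HG} and \eqref{Gprime}, we
have $d^*v=0$ and $\cH v+q(v,v)=(\pi+\Pi_E)q(v,v)$. The spinor component says that
$v$ solves the Dirac equation, so $\Pi_Eq(v,v)=0$ by \eqref{div}. Expanding
$SW_3(w+v)=0$ now gives
\begin{equation}\label{error}
SW_3(w)=-\pi q(v,v)-2q(v,w).
\end{equation}
Write $\rS w=\gamma^0+e$, so that $e=\gamma_n-\gamma^0-\rS v$. By \eqref{Gprime}
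and Lemma \ref{tame},
\begin{equation}\label{bdry}
P^+e=0,\qquad\|e\|_{B^{-1/3,3}}\le C\eps.
\end{equation}

\emph{Step 2: the energy of the remainder.} Write $w=(b,\psi)$, $B=B_\rf+b$ and
$e=(a,\phi)$, and set
$$\cE=\|db\|_2^2+\|\nabla_B\psi\|_2^2+\|\psi\|_4^4+\|\phi\|_{H^{1/2}(\Sigma)}^2.$$
Apply \eqref{rep2} to $(b,0)$. Since $P(a,0)=0$ and $\pi b$ is bounded, we get
$\|b\|_{H^1}\le C\|db\|_2+C_*$. The inequalities of Kato and Sobolev give
$\|\psi\|_6\le C(\|\nabla_B\psi\|_2+\|\psi\|_2)$. Hence
\begin{equation}\label{control}
\|b\|_{H^1}^2+\|\psi\|_6^2+\|e\|_{H^{1/2}}^2\le C\cE+C_*,
\end{equation}
and \eqref{error} implies
\begin{equation}\label{upper}
\|SW_3(w)\|_2^2\le C\eps^2\cE+C_*.
\end{equation}

By Bernstein's inequality, the $j$th Littlewood-Paley piece of $e$ has $L^3$ norm
at most
$$C\min\big(2^{j/3}\|e\|_{B^{-1/3,3}},\ 2^{-j/6}\|e\|_{H^{1/2}}\big).$$
Summing over $j$ and using \eqref{bdry} and \eqref{control}, we obtain
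\begin{equation}\label{cubic}
\|e\|_{L^3(\Sigma)}^3\le C\|e\|_{B^{-1/3,3}}\|e\|_{H^{1/2}}^2\le C\eps\cE+C_*.
\end{equation}

The Weitzenb\"ock formula gives the energy identity \cite[Section 4.5]{KM}, which
extends to $w\in H^1$ by density:
\begin{equation}\label{energy}
\|SW_3(w)\|_2^2=\tfrac14\|F_{B^t}\|_2^2+\|\nabla_B\psi\|_2^2+\tfrac14\|\psi\|_4^4
+\tfrac14\int_Y\mathrm{scal}\,|\psi|^2-(A_B\psi,\psi)_\Sigma.
\end{equation}
Here $A_B=\rho(dt)^{-1}D_B-\nabla_{B,\partial_t}$ acts on $\Sigma$. It differs
from $A$ by an endomorphism of size at most $C(1+|\rS w|)$.

Let $\Pi^+$ be the positive spectral projection of $A$. Since $P^+\phi=0$, we have
$A\Pi^+\phi=A(\Pi^+-P^+)\phi$, and $A(\Pi^+-P^+)$ has order zero. Thus
$$-(A\phi,\phi)=(|A|\phi,\phi)-2(A\Pi^+\phi,\phi)\ge c\|\phi\|_{H^{1/2}}^2-C\|\phi\|_{L^2}^2.$$
The other contributions to the boundary term in \eqref{energy} are bounded by
$C\int_\Sigma|e|^3+C_*\int_\Sigma(1+|e|^2)$, because $\gamma^0$ is smooth. By
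Young's inequality,
$$-(A_B\psi,\psi)_\Sigma\ge c\|\phi\|_{H^{1/2}}^2-C\|e\|_{L^3(\Sigma)}^3-C_*.$$
The scalar curvature term is absorbed by $\|\psi\|_4^4$, and
$F_{B^t}=F_{B^t_\rf}+2db$. So \eqref{upper}, \eqref{cubic} and \eqref{energy} give
$$c\,\cE\le C\eps\,\cE+C_*.$$
Fix $\eps$ with $C\eps<c$. Since $\cE$ is finite, it is bounded independently of
$n$. By \eqref{control}, $b$ is bounded in $H^1$ and $\psi$ in $L^6$. Therefore
$\nabla_{B_\rf}\psi=\nabla_B\psi-b\otimes\psi$ is bounded in $L^2$, which proves
the claim.
\end{proof}

\begin{Theorem}\label{lag}
Parts (ii) and (iii) of the main theorem hold.
\end{Theorem}

\begin{proof}
Let $u\in\fM_X$. Lemma \ref{gauge} gives $u'\in\cM_{L^3}$ with
$\rS u'=\rS u\in X_\Sigma$. By \eqref{inteq} and Lemma \ref{boot}(ii), $u'\in X$.
So $\cL_X=\rS(\cM_X)$, and similarly for the regular parts. Part (iii) now follows
from Theorem \ref{man}.

The group $\Gamma$ translates $\pi u$ by a full lattice in $V$. It therefore acts
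freely and properly discontinuously, and every orbit meets a fixed set on which
$\pi u$ is bounded. By Theorem \ref{compact}, $\rS:\cM_X/\Gamma\to X_\Sigma$ is
proper, and hence is a closed map.

By Proposition \ref{ucp}(ii), the fiber of $\rS$ in $\cM_X$ through a regular
monopole is its $\Gamma$ orbit. It follows that $\cL_{X,\reg}$ is open in $\cL_X$
and that $\cM_{X,\reg}/\Gamma\to\cL_{X,\reg}$ is a homeomorphism. By Lemma
\ref{Phi} and Theorem \ref{linlag}, this map is also an analytic immersion with
complemented, Lagrangian tangent spaces. This proves the embedding and covering
assertions.

Finally, let $u\in\fM_X$ be regular. By Theorem \ref{linlag}, $\rS T_u$ is a
Lagrangian subspace. It is contained in the Lagrangian subspace $T_{\rS u}\cL_X$,
so the two are equal. Thus the derivative of $\rS:\fM_{X,\reg}\to\cL_{X,\reg}$ has
a bounded right inverse.
\end{proof}

\subsection{Sharpness of the Hypotheses}

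Every monopole of class $L^2$ satisfies $\pi SW_3(u)=0$ and $\pi\cH u=0$. Suppose
that $B_\rf$ is flat, meaning $f_0=0$. Then every monopole obeys the quadratic
constraint
\begin{equation}\label{mu}
\mu(\Psi):=\pi\tau(\Psi)=0.
\end{equation}
The next lemma shows that this constraint is not linear in disguise.

\begin{Lemma}\label{runge}
Suppose $V\ne0$, and regard $\mu$ as a map from the smooth solutions of $D\psi=0$
to $V$. Then $\mu$ has zeros $\psi_1,\psi_2$, at both of which its derivative is
surjective, such that $\mu(\psi_1+\psi_2)\ne0$.
\end{Lemma}

\begin{proof}
Triangulate smoothly a slightly shrunken copy of $Y$, and collapse the tetrahedra
one at a time through free faces. This gives a $2$-complex $\mathsf K$ in the
interior of $Y$. Its inclusion is a homotopy equivalence, and every component of
$Y\setminus\mathsf K$ meets $\Sigma$.

We claim that the restrictions of smooth solutions of $D\psi=0$ are dense in
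$L^2(\mathsf K;\mathcal S)$, taken with respect to area. Suppose that $\phi$ is
orthogonal to all of them. The functional
$f(\chi)=\mathrm{Re}\int_{\mathsf K}(\phi,\chi)$ is bounded on $H^1(Y)$, so there
is a spinor $w\in L^2(Y)$ with $(w,\chi)=f(G\chi)$. For $\chi$ smooth up to the
boundary, $GD\chi-\chi\in\ker D$, and hence $(w,D\chi)=f(\chi)$. So the extension
of $w$ by zero across $\Sigma$ solves $Dw=0$ away from $\mathsf K$. By unique
continuation it vanishes there. As $\mathsf K$ has zero volume, $w=0$. Thus $f=0$
and $\phi=0$, which proves the claim.

If $D\psi=0$, then $*\tau(\psi)$ is closed. Under the isomorphism
$V\cong H^2(Y;i\R)\cong H^2(\mathsf K;i\R)$ given by the Hodge star, $\mu(\psi)$
corresponds to the cochain of its integrals over the triangles $\sigma$ of
$\mathsf K$. Let $\psi_\pm$ be the components of $\psi|_\sigma$ in the eigenspaces
of $i\rho(\nu_\sigma)$, where $\nu_\sigma$ is a unit normal. Then
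$$\mu(\psi)=\sum_\sigma c_\sigma\int_\sigma\big(|\psi_+|^2-|\psi_-|^2\big).$$
The vectors $c_\sigma$ span $V$, because every $2$-cochain on $\mathsf K$ is a
cocycle. This formula extends $\mu$ continuously to $L^2(\mathsf K;\mathcal S)$.

Choose $\phi_1$ with $|(\phi_1)_\pm|=1$ everywhere. Let $\phi_2$ be obtained by
changing the sign of $(\phi_1)_-$ on one triangle $\sigma$ with $c_\sigma\ne0$.
Both are zeros of $\mu$ at which the derivative is surjective, and
$\mu(\phi_1+\phi_2)=4\,\mathrm{area}(\sigma)c_\sigma\ne0$. Such a zero is a limit
of zeros lying in any given dense linear subspace: first approximate it in the
subspace, and then correct by the implicit function theorem in finitely many fixed
directions of the subspace. This gives $\psi_1$ and $\psi_2$.
\end{proof}

\begin{Theorem}\label{sing}
Part (iv) of the main theorem holds, and part (v) holds at smooth exceptional
monopoles.
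\end{Theorem}

\begin{proof}
The points at which a set is a $C^1$ submanifold form a relatively open subset of
it. By the end of the proof of Theorem \ref{man}, we may therefore assume that the
exceptional monopole is smooth. We take its connection as $B_\rf$. This does not
change $\fM$ or $\cL$, nor $\cM$ if the monopole lies in $\cM$. The monopole is
now $u=0$, and $f_0=0$. Let $\psi_1,\psi_2$ be as in Lemma \ref{runge}, and put
$\psi=\psi_1+\psi_2$.

Choose an admissible $X$ contained in $B^{s,p}$. For small $z\in Z_X$, let
$u(z)=z+O(\|z\|^2)$ solve $u+(G-\pi)q(u,u)=z$. Then $u(z)$ is coclosed and
$\Phi(u(z))=\pi q(u(z),u(z))$. The map
$(\lambda,\chi)\mapsto\lambda^{-2}\Phi(u(0,\lambda\chi))$, for $\lambda\in\R$ and
$(0,\chi)\in Z_X$, extends analytically to $\lambda=0$, where it equals
$\mu(\chi)$. By the implicit function theorem, each $(0,\psi_i)$ is the initial
velocity of a smooth curve in $\cM_X$.

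If $\fM^{s,p}$ or $\cM^{s,p}$ were a $C^1$ submanifold at $0$, then $(0,\psi)$
would also be the velocity of a curve of monopoles. Since $\mu$ is a continuous
quadratic map on $L^2$, \eqref{mu} would give $\mu(\psi)=0$. This is a
contradiction.

Now let $X=B^{s,p}$ be admissible, and suppose that $\cL_X$ is a $C^1$ submanifold
at $0$. In the same way, there are $\lambda_n\downarrow0$ and
$u_n=(b_n,\Psi_n)\in\cM_X$ with $\rS u_n=\lambda_n\rS(0,\psi)+o(\lambda_n)$. After
acting by $\Gamma$ and passing to a subsequence, Theorem \ref{compact} and
Proposition \ref{ucp}(ii) give $u_n\to(h,0)$ with $h\in V$. By \eqref{rep2},
$$\Psi_n=P\rS\Psi_n-G'\rho(b_n)\Psi_n,$$
and $G'\rho(b_n)$ converges in norm to the compact operator $G'\rho(h)$ on $L^3$.
Divide by $m_n=\lambda_n+\|\Psi_n\|_3$. Along a subsequence, $\lambda_n/m_n\to c$
and $\Psi_n/m_n\to\psi'$ in $L^3$, where
$$c+\|\psi'\|_3=1,\qquad(D+\rho(h))\psi'=0,\qquad\rS\psi'=c\,\rS\psi,\qquad\mu(\psi')=0.$$
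The identity $\psi'=cP\rS\psi-G'\rho(h)\psi'$ shows that $\psi'$ is smooth.

On the universal cover of $Y$, write $h=d\xi$ with $\xi=0$ on one boundary
component. Then $e^\xi\psi'-c\psi$ is annihilated by $D$ and vanishes on that
component, so it is zero. Hence $c\ne0$ and $\tau(\psi')=c^2\tau(\psi)$. This
gives $\mu(\psi')=c^2\mu(\psi)\neq0$, a contradiction.
\end{proof}

\begin{Theorem}\label{super}
Part (v) of the main theorem holds at smooth regular monopoles.
\end{Theorem}

\begin{proof}
Since $B^{s,p}\subset L^2$ and $(s,p)$ is not admissible, the exponent $m$ defined
by $3/m=3/p-s$ satisfies $2\le m<3$. Moreover $B^{s,p}\subset L^m$, and
$X=B^{s+1,p}$ is admissible. Put $\eps_\delta=\delta^{3/m-1}$, which tends to zero
with $\delta$. Let $u$ be the given monopole. We construct small tangent vectors
at $u$ that concentrate at the boundary.

Take coordinates $x=(x',x_3)$, $x_3\ge0$, near a boundary point, with the metric
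Euclidean at the origin, and trivialize $\mathcal S$. Let
$$\psi_*(x)=\int_{\R^2}e^{ix'\cdot\xi-x_3|\xi|}\phi(\xi)\,d\xi,$$
where $0\ne\phi\in C_c^\infty(\R^2\setminus0)$ takes values in the positive
eigenspace of the tangential symbol. This is a nonzero Euclidean harmonic spinor
on the half-space, rapidly decreasing with all its derivatives. With $\chi$ a
cutoff equal to $1$ near the origin, put
$$z_\delta=\big(0,\chi(x)\delta^{-1}\psi_*(x/\delta)\big),\qquad f_\delta=\cH_uz_\delta.$$

The operator $D$ differs from the Euclidean Dirac operator by
$O(|x|)\partial+O(1)$, with smooth coefficients. So both $z_\delta$ and $f_\delta$
are $O(\delta^{3/\ell-1-k})$ in $W^{k,\ell}$, for all $k\ge0$ and $\ell\ge1$. By
interpolation, both are $O(\eps_\delta)$ in $B^{s,p}$. Also
$\|f_\delta\|_1=O(\delta^2)=o(\eps_\delta)$. Hence $f_\delta/\eps_\delta\to0$
weakly in $B^{s,p}$.

Let $R$ be the right inverse of Lemma \ref{trans} for $X$. By \eqref{rep1},
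$L_uz_\delta=Gf_\delta$, so $v_\delta=z_\delta-RGf_\delta$ lies in $T_u$. The
operator $RG$ is bounded from $B^{s,p}$ to $B^{s+1,p}$, and so is compact on
$B^{s,p}$. Therefore $v_\delta=z_\delta+o(\eps_\delta)$ in $B^{s,p}$.

Suppose that $\fM^{s,p}$ or $\cM^{s,p}$ is a $C^1$ submanifold at $u$. By Theorem
\ref{man}, its tangent space contains $T_u$. So there are monopoles
$$u_\delta=u+z_\delta+o(\eps_\delta)\qquad\text{in }B^{s,p}\subset L^m.$$
The rescaling $\tilde u_\delta(x)=\delta u_\delta(\delta x)$ multiplies $L^m$
norms by $\eps_\delta^{-1}$. Hence $\tilde u_\delta\to(0,\psi_*)$ in
$L^m_{\rm loc}$, and thus in $L^2_{\rm loc}$. We may pass to the limit, in the
sense of distributions, in the rescaled curvature equation. This gives
$\tau(\psi_*)=0$, which contradicts $|\tau(\psi_*)|=\frac12|\psi_*|^2$.
\end{proof}

Theorems \ref{man}, \ref{lag}, \ref{sing} and \ref{super} together prove the main
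theorem.

\begin{proof}[Proof of the Corollary]
Replace $f_0$ by $f_0-(\eta,0)$, which is again smooth and coclosed. The only
other change is that the left side of \eqref{upper} acquires a bounded term.
Reducible solutions satisfy $F_{B^t}=2*\eta$, and this equation is solvable
exactly when $c_1(\s)=\frac i\pi[*\eta]$.
\end{proof}

\begin{Rem}
Parts (i)--(iv) have also been proved for $X=L^3$, with boundary space
$B^{-1/3,3}(\Sigma)$. This space contains all the admissible ones.
\end{Rem}

\appendix

\section{Function Spaces}

Throughout this appendix, $K$ denotes either $Q$ or $Q'$.

\begin{Lemma}\label{tame}
For $u,v\in X$,
\begin{equation}\label{tameest}
\|K(u,v)\|_X+\|\rS K(u,v)\|_{X_\Sigma}\le C\big(\|u\|_3\|v\|_X+\|u\|_X\|v\|_3\big).
\end{equation}
For fixed $u\in X$, the operators $K(u,\cdot):X\to X$ and
$\rS K(u,\cdot):X\to X_\Sigma$ are compact.
\end{Lemma}

\begin{proof}
For $X=L^3$, the section $K(u,v)$ is bounded in $W^{1,3/2}\subset L^3$, and its
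trace is bounded in $L^2\subset B^{-1/3,3}$.

Let $X=B^{s,p}$. By \eqref{adm}, we can choose $\theta$ with
$\max(0,1-s)<\theta<\min(1,3-3/p)$. Put $1/\ell=1/p+\theta/3<1$ and
$\sigma=s-1+\theta>0$. We claim that the norm of a product $uv$ in
$B^\sigma_{\ell,p}$ is bounded by the right side of \eqref{tameest}.

Using charts and an extension operator, we may work on $\R^3$. In terms of
Littlewood-Paley pieces,
$$uv=\sum_ju_{\le j}v_j+\sum_ju_jv_{<j}.$$
The $j$th terms have Fourier support in a ball of radius $C2^j$. Bernstein's
inequality gives $\|u_{\le j}\|_{3/\theta}\le C2^{j(1-\theta)}\|u\|_3$, so
$$2^{j\sigma}\|u_{\le j}v_j\|_\ell\le C\|u\|_3\,2^{js}\|v_j\|_p.$$
The second sum is treated symmetrically. Since $\sigma>0$, the claim follows from
the standard lemma on series with Fourier support in dyadic balls
\cite[Chapter 2]{BCD}.

Thus $K(u,v)$ is bounded in $B^{\sigma+1}_{\ell,p}(Y)$, and its trace in
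$B^{\sigma+1-1/\ell}_{\ell,p}(\Sigma)$. Since $\ell<p$ and
$\sigma+1-3/\ell=s-3/p$, these spaces embed in $X$ and $X_\Sigma$.

If $u$ is smooth, then $K(u,\cdot)$ gains a derivative, and both operators are
compact. The general case follows from \eqref{tameest} by approximating $u$.
\end{proof}

\begin{Lemma}\label{boot}
\begin{enumerate}
\item If $u,w\in L^3$ and $w+K(u,w)\in H^1$, then $w\in H^1$.
\item If $u\in L^3$ and $u+K(u,u)\in X$, then $u\in X$.
\item If $u_n\in X$ converges to $u$ in $L^3$, and $u_n+K(u_n,u_n)$ converges in
$X$, then $u_n\to u$ in $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $u=u'+v$, with $u'$ smooth and $\|v\|_3\le\eps$ small.

(i) We have $K(u',w)\in W^{1,3}\subset H^1$, so $w+K(v,w)\in H^1$. By
\eqref{tameest} and $H^1\subset L^6$, the operator $K(v,\cdot)$ has norm $O(\eps)$
on both $L^3$ and $H^1$. Now use the Neumann series.

(ii) The operator $T=2K(u',\cdot)$ is compact on both $X$ and $L^3$. Extension
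followed by mollification therefore provides a smoothing operator $S$ such that
$T'=(1-S)T$ has norm at most $1/4$ on both spaces. Then $v$ is a fixed point of
$$\Theta(x)=g-T'x-K(x,x),\qquad g=u+K(u,u)-u'-K(u',u')-STv\in X.$$
For small $\eps$, the map $\Theta$ is a contraction of the closed $L^3$ ball of
radius $\eps$ about $v$. This ball contains $0$, so the iterates $x_j=\Theta^j(0)$
converge to $v$ in $L^3$ and satisfy $\|x_j\|_3\le2\eps$. By \eqref{tameest},
$\|x_{j+1}\|_X\le\|g\|_X+\frac12\|x_j\|_X$. So $x_j$ is bounded in the reflexive
space $X$, and $v\in X$.

(iii) By (ii), $u\in X$. The difference $v_n=u_n-u$ satisfies
$$v_n+2K(u,v_n)+K(v_n,v_n)\to0\quad\text{in }X.$$
The third term is $o(\|v_n\|_X)$ by \eqref{tameest}. Compactness of $K(u,\cdot)$
and reflexivity give $\|2K(u,v_n)\|_X\le\frac12\|v_n\|_X+C\|v_n\|_3$. Hence
$v_n\to0$ in $X$.
\end{proof}

\section{Unique Continuation}

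By Lemma \ref{interior}, our coefficients are $o(1/t)$ at the boundary. The
following lemma allows for this growth.

\begin{Lemma}\label{carleman}
Let $S\times[0,T_0)$ be a one-sided geodesic collar of a closed surface in $Y$,
with normal coordinate $t$. Let $a(t)=\int_0^t\dot a$ be a path of $1$-forms on
$S$ with $\dot a\in L^2$. Let $\psi$ be a spinor, locally $H^1$ for $t>0$, with
$\psi/t\in L^2$. Suppose that
$$|\dot a|+|D\psi|\le\frac{\eps(t)}t\,(|a|+|\psi|),\qquad\eps(t)\to0\ \text{ as }t\to0.$$
Then $a$ and $\psi$ vanish for small $t$.
\end{Lemma}

\begin{proof}
Identify the $L^2$ spaces of the slices unitarily, and write
$D=\rho(dt)(\partial_t+A_t+C_t)$ as in Section 3.1. The bounded term $C_t$ can be
absorbed into $\eps(t)/t$. For small $T$ and any $\lambda>0$, put
$\varphi=\lambda(T-t)^2/2$ and $A_\lambda=A_t+\lambda(T-t)$.

Let $\chi$ be an $H^1$ spinor compactly supported in $0<t<T$, and put
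$y=e^\varphi\chi$. Integration by parts gives
$$\|e^\varphi(\partial_t+A_t)\chi\|^2=\|\dot y\|^2+\|A_\lambda y\|^2+\lambda\|y\|^2-(\dot A_ty,y).$$
By ellipticity of $A_t$,
$$|(\dot A_ty,y)|\le C(\|A_ty\|+\|y\|)\|y\|\le\|A_\lambda y\|^2+(C\lambda T+C')\|y\|^2.$$
Take $T$ with $CT\le1$ and $C'T^2\le1/8$. Hardy's inequality
$\|y/t\|\le2\|\dot y\|$ then yields
\begin{equation}\label{carl}
\|e^\varphi\chi/t\|^2\le8\|e^\varphi(\partial_t+A_t)\chi\|^2.
\end{equation}

We have $\psi/t\in L^2$, and also $D\psi\in L^2$ for small $t$, since $a/t\in L^2$
by Hardy's inequality. A cutoff near $t=0$ therefore shows that \eqref{carl} holds
for $\chi=\beta(t)\psi$, where $\beta=1$ on $[0,T/2]$ and $\beta=0$ near $T$.
Since $\varphi$ is decreasing, Hardy's inequality also gives
$\|e^\varphi a/t\|\le2\|e^\varphi\dot a\|$ on $(0,T/2)$.

Let $I_\lambda$ be the $L^2$ norm of $e^\varphi(|a|+|\psi|)/t$ over $0<t<T/2$.
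Combining these estimates with the hypothesis, we get
$$I_\lambda\le C\Big(\sup_{t\le T}\eps(t)\Big)I_\lambda+C_Te^{\varphi(T/2)},$$
with $C$ independent of $T$ and $\lambda$, and $C_T$ independent of $\lambda$. Fix
$T$ so small that the first term can be absorbed. Letting $\lambda\to\infty$ shows
that $a=\psi=0$ for $t<T/2$.
\end{proof}

\begin{Proposition}\label{ucp}
\begin{enumerate}
\item Let $u\in\fM_{L^3}$ be regular. If $v\in L^3$ satisfies $\cH_uv=0$, $d^*v=0$
and $\rS v=0$, then $v=0$.
\item Let $u,u'\in\cM_{L^3}$ satisfy $\rS u=\rS u'$. If $u$ is reducible, then
$u'-u\in V$. Otherwise $u'\in\Gamma\cdot u$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We treat the two statements together. In (i), we may assume $u\in\cM_{L^3}$ by
Lemma \ref{gauge}, and we put $u'=u$. In (ii), we put $v=u'-u$. In both cases
$\cH v=-q(u+u',v)$. So \eqref{rep2} gives $v+Q'(u+u',v)=\pi v$, and $v\in H^1$ by
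Lemma \ref{boot}(i). Also $u,u',v$ are smooth in the interior. Write $v=(b,\psi)$,
and let $(B,\Psi)$ and $(B',\Psi')$ be the configurations $u$ and $u'$.

Given a locally defined imaginary function $\xi$, set
$$a=b-d\xi,\qquad
\hat\psi=\begin{cases}\psi+\xi\Psi&\text{in (i)},\\ e^\xi\Psi'-\Psi&\text{in (ii)}.\end{cases}$$
By gauge invariance, in both cases
\begin{equation}\label{diffineq}
|da|+|D_B\hat\psi|\le C(|\Psi|+|\Psi'|)(|a|+|\hat\psi|),\qquad
|\hat\psi|\le|\psi|+|\xi||\Psi|.
\end{equation}

In a collar of $\Sigma$, take $\xi=\int_0^tb(\partial_t)$, which is of class
$H^1$. Then $a(\partial_t)=0$. Since $b\in H^1$ and $b|_\Sigma=0$, we have
$a(t)=\int_0^t\iota_{\partial_t}db$. Hardy's inequality gives $\psi/t\in L^2$ and
$\xi/t\in L^6$. As $\Psi\in L^3$, it follows that $\hat\psi/t\in L^2$. By
\eqref{diffineq} and Lemma \ref{interior}, Lemma \ref{carleman} applies. Hence
$a=\hat\psi=0$ near $\Sigma$.

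Call an interior point \emph{trivial} if $a=\hat\psi=0$ near it for some smooth
$\xi$. The trivial points form a nonempty open set. Consider a geodesic normal
ball in the interior whose center is trivial, and extend $\xi$ over it by solving
$\partial_r\xi=b(\partial_r)$ along radii. If $(a,\hat\psi)$ vanishes on a smaller
concentric ball, then Lemma \ref{carleman}, applied on the outside of its boundary
sphere, shows that it vanishes on a slightly larger one. So it vanishes on the
whole ball. The trivial points therefore form a closed set as well, and every
interior point is trivial. In particular $db=0$, so $b\in V$.

If $\Psi\equiv0$, then $\psi=0$ and $v\in V$. In (i) we then have $V=0$, because
$u$ is regular.

If $\Psi\not\equiv0$, then $\Psi$ vanishes on no open set. The equation
$\hat\psi=0$ then determines $\xi$ in (i), and $e^\xi$ in (ii). So these functions
are globally defined, and agree with those constructed in the collar. In (i),
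$\xi$ is harmonic and vanishes on $\Sigma$, so $\xi=0$ and $v=0$. In (ii),
$g=e^\xi$ satisfies $g^{-1}dg=b\in V$ and $g|_\Sigma=1$. Thus $g\in\Gamma$ and
$g\cdot u'=u$.
\end{proof}

\end{document}
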